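\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Ek}{\mathbb E(\kappa,\tau)}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\db}{\bar\partial}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\Ric}{\operatorname{Ric}}

\title[Biharmonic surfaces in three-manifolds]{Biharmonic surfaces in Thurston's geometries and\\ in three-manifolds of non-positive Ricci curvature}
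\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that a proper biharmonic surface in a homogeneous space $\Ek$, $\kappa\neq4\tau^2$, is a piece of a Hopf cylinder over a circle of geodesic curvature $\sqrt{\kappa-4\tau^2}$. We also prove the generalized Chen conjecture for surfaces in complete analytic three-manifolds with non-positive Ricci curvature whose curvature tensor is bounded together with each of its derivatives. No hypothesis is imposed on the surface. The two results give the classification of the biharmonic surfaces in all eight geometries of Thurston. Both rest on a pointwise estimate for the second fundamental form. In $\Ek$, an expansion at infinity then reduces the problem to a constrained system of ordinary differential equations, which we exclude by elimination.
\end{abstract}
\maketitle

\section{Introduction}

A map $\varphi\colon(M,g)\to(N,h)$ between Riemannian manifolds is harmonic when it is a critical point of the energy, or, equivalently, when its tension field $\tau(\varphi)=\tr_g\nabla d\varphi$ vanishes. It is \emph{biharmonic} when it is a critical point, for compactly supported variations, of the bienergy
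\[
 E_2(\varphi)=\frac12\int_M|\tau(\varphi)|^2\,dv_g ,
\]
whose Euler--Lagrange equation was computed by Jiang \cite{Jiang}. Minimal immersions are harmonic, hence biharmonic. The remaining biharmonic isometric immersions are called \emph{proper}.

According to Chen's conjecture \cite{Chen}, Euclidean spaces contain no proper biharmonic submanifolds. The generalized Chen conjecture \cite{CMO1} makes the same prediction for ambient spaces of non-positive curvature. It holds for surfaces in $\R^3$ \cite{CI,Jiang2} and in $\mathbb H^3$ \cite{CMO2}, and it is now known for all hypersurfaces of non-positive space forms \cite{FHY1}. In variable curvature it is false without further assumptions, by the examples of Ou and Tang \cite{OT}, and the general positive results require the submanifold to be complete and to satisfy a further global condition (see \cite{Luo,NU}). In $\Sph^3$, the proper biharmonic surfaces are the open parts of the small spheres of radius $1/\sqrt2$ \cite{CMO1}.

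After the space forms, the most symmetric three-manifolds are the spaces $\Ek$, with $\kappa\neq4\tau^2$. They are simply connected and homogeneous, and they fiber over the simply connected surface of curvature $\kappa$, with bundle curvature $\tau$. The family consists of $\Sph^2\times\R$, $\mathbb H^2\times\R$, the Heisenberg group $\mathrm{Nil}_3$, $\widetilde{SL}_2(\R)$ and the Berger spheres. The preimage of a curve of the base is called a \emph{Hopf cylinder}. Ou and Wang \cite{OW} classified the biharmonic surfaces with constant mean curvature (CMC) in these spaces and in $\mathrm{Sol}_3$. Constant angle surfaces and rotational surfaces were studied in \cite{FMO,MOP}, and further results for the product spaces are in \cite{BMOR,Fetcu2}. We know of no classification for the family $\Ek$ without a hypothesis on the surface. The difficulty is that the Ricci tensor of $N$ enters the tangent part of the biharmonic equation, so that the gradient of the mean curvature need not be a principal direction.

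Our first result is this classification.

\begin{theorem}\label{thm:main}
A surface $\varphi\colon M^2\to\Ek$, $\kappa\neq4\tau^2$, is proper biharmonic if and only if $\kappa>4\tau^2$ and $\varphi(M)$ is an open part of the Hopf cylinder over a circle of geodesic curvature $\sqrt{\kappa-4\tau^2}$.
\end{theorem}

The second result needs no symmetry of the ambient space.

\begin{theorem}\label{thm:chen}
Let $N^3$ be a complete real analytic Riemannian manifold such that its curvature tensor and each of its covariant derivatives are bounded. Assume that $\Ric\le\Lambda$, where $\Lambda\geq0$. Then the mean curvature $f$ of any biharmonic surface in $N$ satisfies $2f^2\leq\Lambda$. In particular, if $\Ric\leq0$, every biharmonic surface in $N$ is minimal.
\end{theorem}

In both theorems the surface may be an arbitrarily small piece. The boundedness hypothesis of Theorem~\ref{thm:chen} holds for all closed analytic three-manifolds and all homogeneous ones. The estimate is sharp, as the small spheres of $\Sph^3$ show. Since $\mathrm{Sol}_3$ has $\Ric\leq0$, we recover, by a different method, Fetcu's theorem \cite{Fetcu1} that its biharmonic surfaces are minimal. Together with \cite{CMO1}, the two theorems give the following.

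\begin{corollary}
Up to isometries, the proper biharmonic surfaces in the eight geometries of Thurston are the open parts of the sphere of radius $1/\sqrt2$ in $\Sph^3$ and of the cylinder over the circle of radius $1/\sqrt2$ in $\Sph^2\times\R$.
\end{corollary}

In view of \cite{OW}, the new content of Theorem~\ref{thm:main} is a non-existence statement.

\begin{theorem}\label{thm:nonexistence}
No biharmonic surface in $\Ek$, $\kappa\neq4\tau^2$, has non-constant mean curvature.
\end{theorem}

The strategy comes from the work of Andronic, Montaldo, Oniciuc and Sanna \cite{AMOS} on surfaces with flat normal bundle in $\Sph^4$. Following Fu, Hong and Yang \cite{FHY2}, they use the compatibility conditions for the second derivatives of $f$ to make the invariants of the surface rational along a family of level curves, and they evaluate a differential relation at infinity. What remains is a polynomial system of ODEs with a constraint, which they treat by elimination. In our setting the compatibility condition is not linear in the unknowns, and we work only with its leading terms. There are four steps, and none of them requires computer algebra.

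\emph{The second fundamental form is bounded.} Where the invariants of the surface are large, the curvature of $N$ is negligible, and the leading terms of the equations are inconsistent. This holds in any analytic ambient space with bounds on the curvature, and also at suitable complex points (Proposition~\ref{prop:bound}).

\emph{The angle function depends only on the mean curvature.} Let $\nu$ be the vertical component of the unit normal of a surface in $\Ek$. If $f$ and $\nu$ were independent, the first step would force all the invariants to be algebraic functions of $(f,\nu)$. Their expansions at $f=\infty$ give a contradiction (Proposition~\ref{prop:angle}).

\emph{Reduction to ODEs and elimination.} It follows that $\tau=0$ and that the surface is described by a polynomial vector field in three variables with a constraint. Eliminating one variable we get a plane algebraic curve, and we show that none of its branches is a trajectory.

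\emph{Continuation.} For Theorem~\ref{thm:chen} we replace the surface by its maximal analytic continuation. For ODEs, such a passage from local to maximal solutions is used in \cite{FHY1,FHY2}. The continuation may be incomplete, but it has enough geodesics for a maximum principle in the style of Omori and Yau \cite{Omori,Yau}.

Section~\ref{sec:prelim} contains the fundamental equations, and Sections~\ref{sec:bound} and~\ref{sec:angle} the first two steps. The ODE system is derived in Section~\ref{sec:ODE}. Theorems~\ref{thm:nonexistence} and~\ref{thm:main} are proved in Section~\ref{sec:elim}. Theorem~\ref{thm:chen} is proved in Section~\ref{sec:chen}, which uses only Sections~\ref{sec:prelim} and~\ref{sec:bound}.

\section{Preliminaries}\label{sec:prelim}

Throughout, manifolds are connected, $N^3$ is a real analytic Riemannian manifold with Ricci tensor $\Ric$, and $\Delta=\operatorname{div}\grad$. A surface is a smooth isometric immersion $\varphi\colon M^2\to N^3$. Passing to a covering, we assume that $M$ is oriented and has a unit normal field $E_3$. We denote by $A$ the shape operator, by $f=\frac12\tr A$ the mean curvature and by $K$ the Gaussian curvature.

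\subsection{Biharmonic surfaces in three-manifolds}

\begin{proposition}[\cite{Ou}]
A surface $\varphi\colon M^2\to N^3$ is biharmonic if and only if
\begin{gather}
 \Delta f=f\left(|A|^2-\Ric(E_3,E_3)\right),\label{eq:normal}\\
 A(\grad f)+f\grad f=f\,(\Ric E_3)^\top .\label{eq:tangent}
\end{gather}
\end{proposition}

If the surface is written locally as a graph, \eqref{eq:normal} is an analytic elliptic equation of order four. Hence biharmonic surfaces are real analytic \cite{Morrey}. We say that a surface is \emph{non-CMC} if $f$ is not constant.

\subsection{The adapted frame}
Let $\cF$ be the bundle of oriented orthonormal frames $\{E_1,E_2\}$ of $M$, and let $X_1,X_2$ be its standard horizontal vector fields. We put
\[
 E=E_1+iE_2,\qquad \partial=X_1+iX_2,\qquad \db=X_1-iX_2 .
\]
The components of a tensor with respect to $E,\bar E$ are functions on $\cF$, on which $\partial$ and $\db$ act as $\nabla_E$ and $\nabla_{\bar E}$. A function $g$ has \emph{weight} $k$ if it is multiplied by $e^{ik\theta}$ when $E$ is multiplied by $e^{i\theta}$. For such a function the Ricci identity is
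\begin{equation}\label{eq:comm}
 \db\partial g-\partial\db g=2kKg ,
\end{equation}
and $\db\partial g=\Delta g$ if $k=0$. Let $Q=\frac12\langle AE,E\rangle$, so that $AE=fE+Q\bar E$.

Let $\cC$ be the $\C$-algebra generated by the components, with respect to $E,\bar E,E_3$, of $\Ric$ and of its covariant derivatives in $N$. It contains
\[
 \rho=\Ric(E_3,E_3),\qquad V=\Ric(E_3,E),
\]
and the sectional curvature $K^N$ of the tangent plane. The Gauss and Weingarten formulas give
\begin{equation}\label{eq:dC}
 \partial\cC\subset\cC+\cC f+\cC Q,\qquad \db\cC\subset\cC+\cC f+\cC\bar Q .
\end{equation}
We compute in the field of fractions of the ring of complex-valued analytic functions on $\cF$. For a non-CMC surface we put
\[
 P=\frac{\partial f}{f},\qquad Z=\partial P,\qquad Y=\partial Q,\qquad L=\Delta\log|f|,\qquad x=P\bar P,\qquad q=Q\bar Q .
\]
Each identity below is used together with its complex conjugate.

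\begin{proposition}\label{prop:frame}
On a non-CMC biharmonic surface, none of $f$, $P$, $Q$ vanishes identically, and
\begin{gather}
 Q\bar P+2fP=V,\qquad \db Q=fP-V,\qquad K=f^2-q+K^N,\label{eq:first}\\
 \db P=L=2f^2+2q-x-\rho,\label{eq:L}\\
 Q\bar Z=m-4fq,\qquad\text{where}\quad m=\db V+V\bar P+2f\rho-fx-4f^3,\label{eq:Z}\\
 \bar PY=\partial V-QL-2fP^2-2fZ,\label{eq:Y}\\
 W:=\bar Q\bar PY=(4f^2-q)L+10f^2x+\bar Q\partial V-2f\partial\bar V-4fP\bar V .\label{eq:W}
\end{gather}
Moreover, we have the compatibility condition
\begin{multline}\label{eq:compat}
 (\bar Z+4f\bar Q)Y+2Q^2\bar Y+f\bar PZ-PQ\bar Z\\
 +fP(L+x+12f^2+6q)+Q\bar P(10f^2-2q-L)=\mathcal R,
\end{multline}
where $\mathcal R$ is a polynomial of degree at most $2$ in $f,P,\bar P,Q,\bar Q$ with coefficients in $\cC$.
\end{proposition}

\begin{proof}
The relations \eqref{eq:first} are \eqref{eq:tangent}, the Codazzi equation $\operatorname{div}A=2\grad f-(\Ric E_3)^\top$ and the Gauss equation. If $Q\equiv0$, they give $2fP=V=fP$, so $f$ is constant. Since $|A|^2=2f^2+2q$, \eqref{eq:L} is \eqref{eq:normal}. Applying $\db$ and $\partial$ to the first relation of \eqref{eq:first} we get \eqref{eq:Z} and \eqref{eq:Y}. Multiplying \eqref{eq:Y} by $\bar Q$ and substituting for $\bar QZ$ and $\bar QP$ we get \eqref{eq:W}.

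Now apply $\partial$ to \eqref{eq:Z}. By \eqref{eq:comm}, $\partial\bar Z=\db L+2K\bar P$, and by \eqref{eq:L},
\begin{equation}\label{eq:dL}
 \partial L=4f^2P+2\bar QY+2Q(f\bar P-\bar V)-\partial\rho-\bar PZ-PL .
\end{equation}
This gives \eqref{eq:compat}, with
\[
 \mathcal R=\partial\db V+\bar P\partial V+2f\partial\rho+Q\db\rho+(L+2q)V+4fQ\bar V+2f\rho P-2K^NQ\bar P .
\]
By \eqref{eq:dC}, $\db V$ does not involve $Q$, so $\partial\db V$ does not involve $Y$. Thus $\mathcal R$ has the stated form.
\end{proof}

\section{The second fundamental form is bounded}\label{sec:bound}

In this section $\varphi\colon M^2\to N^3$ is a non-CMC biharmonic surface.

We call \emph{flat equations} the identities of Proposition~\ref{prop:frame} with all the terms containing the curvature of $N$ deleted. If $fP\bar P\neq0$, they give successively
\begin{equation}\label{eq:flat}
 Q=-\frac{2fP}{\bar P},\quad q=4f^2,\quad L=10f^2-x,\quad Z=\frac{P(x+20f^2)}{2\bar P},\quad Y=-\frac{5fP^2}{\bar P}.
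\end{equation}
The six terms on the left of \eqref{eq:compat} are then equal to $fP$ times
\begin{equation}\label{eq:six}
 -\tfrac52x-10f^2,\quad -40f^2,\quad \tfrac12x+10f^2,\quad x+20f^2,\quad 46f^2,\quad 16f^2-2x,
\end{equation}
and their sum is $3fP(14f^2-x)$. The next lemma is an algebraic version of the minimality of biharmonic surfaces in $\R^3$ \cite{CI,Jiang2}.

\begin{lemma}\label{lem:flat}
Let $\cB$ be an algebra of functions with an increasing filtration by subspaces $\cB_k$, indexed by $\mathbb Z$ or $\mathbb Q$, with $\cB_k\cB_l\subset\cB_{k+l}$. Assume that
\[
 \cC\subset\cB_0,\qquad f,P,\bar P,Q,\bar Q\in\cB_1,\qquad f^{-1}\in\cB_{-1},\qquad \partial\cB_k+\db\cB_k\subset\cB_{k+1}.
\]
Then $1\in\cB_k$ for some $k<0$.
\end{lemma}

\begin{proof}
Otherwise the associated graded algebra is non-zero. In it, $f$ is invertible, $\partial$ and $\db$ induce derivations, and the flat equations hold, since the curvature terms have lower degree. In characteristic zero a minimal prime ideal is stable under all derivations. Dividing by one and taking fractions, we obtain a field with the same properties.

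If $P\bar P=0$ in this field, \eqref{eq:first} gives $P=\bar P=0$. Then $L=0$, so $q=-f^2\neq0$, $K=2f^2$ and $\partial q=0$. Since $\db Q=\partial\bar Q=0$, we also have $\partial Q=0$, and \eqref{eq:comm} gives $KQ=0$, a contradiction. If $P\bar P\neq0$, then $x=14f^2$ by \eqref{eq:six}. Thus $\partial x=28f^2P$, whereas \eqref{eq:flat} gives $\partial x=\bar PZ+PL=13f^2P$.
\end{proof}

By \eqref{eq:Z} and \eqref{eq:Y}, the algebra
\[
 \cA=\cC[f^{\pm1},P^{\pm1},\bar P^{\pm1},Q^{\pm1},\bar Q^{\pm1}]
\]
is stable under $\partial$ and $\db$. A \emph{point} of $\cA$ is a homomorphism of $\C$-algebras $\cA\to\C$. Evaluation at a frame where $fPQ\ne0$ is an example, but in general the values of $g$ and $\bar g$ at a point need not be conjugate. Along a sequence of points, $g\asymp g'$ means that $g=O(g')$ and $g'=O(g)$, and $g\sim g'$ means that $g/g'\to1$. We call the sequence \emph{admissible} if each element of $\cC$ is bounded along it and
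\[
 P\asymp\bar P,\qquad |f|+|Q|\asymp|f|+|\bar Q| .
\]
We give degree $0$ to $\cC$ and degree $1$ to $f,P,\bar P,Q,\bar Q$. In this section, if an algebra is given by generators over $\cC$, the subscript $k$ denotes the $\cC$-span of the monomials of degree at most $k$ in these generators.

\begin{lemma}\label{lem:large}
There is no admissible sequence with $fP\to\infty$ and $f=o(P)$.
\end{lemma}

\begin{proof}
Along such a sequence $P\to\infty$, and \eqref{eq:first}--\eqref{eq:Y} give
\[
 Q\sim-2fP/\bar P,\qquad L\sim-x,\qquad Z\sim P^2/2,\qquad Y\sim-5fP^2/\bar P,
\]
and the conjugate relations. As in \eqref{eq:six}, the left side of \eqref{eq:compat} is $\sim-3fPx$. But $\mathcal R=O(P^2)=o(fPx)$.
\end{proof}

Let $\cL=\cC[f,P,\bar P,Q^{\pm1},\bar Q^{\pm1}]$. Then $Z\in\cL_2$ and $\bar PY\in\cL_3$, and \eqref{eq:compat} says that $mY/Q+2Q^2\bar Y\in\cL_4$. Eliminating $\bar Y$ by means of the conjugate relation, we obtain
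\begin{equation}\label{eq:Phi}
 \Phi Y\in\cL_8,\qquad\text{where}\quad \Phi=m\bar m-4q^3\in\cL_6 .
\end{equation}

\begin{lemma}\label{lem:small}
Along an admissible sequence with $Q\asymp\bar Q$, $1+|f|=O(Q)$ and $P=o(Q)$, we have $W=o(Q^4)$.
\end{lemma}

\begin{proof}
Otherwise $\bar PY\asymp Q^3$ along a subsequence. Let $\cL'$ be obtained from $\cL$ by adjoining $(\bar PY)^{-1}$, with degree $-3$. The elements of $\cL'_k$ are $O(Q^k)$. The derivation $\cD=Y^{-1}\partial=\bar P(\bar PY)^{-1}\partial$ satisfies
\[
 \cD Q=1,\qquad \cD f,\ \cD P,\ \cD\bar P,\ \cD\bar Q\in\bar P\cL'_{-1},\qquad \cD\cC\subset\bar P\cL'_{-2}.
\]
Hence $\cD$ maps $\cL'_k$ into $\cL'_{k-1}$ and $\bar P\cL'_k$ into $\bar P\cL'_{k-1}$. On a polynomial of degree at most $k$ it agrees, modulo $\bar P\cL'_{k-2}$, with the formal derivative with respect to $Q$. By \eqref{eq:Phi}, $\Phi\in\bar P\cL'_5$. Therefore $\Phi_Q\in\bar P\cL'_4$ and $\Phi_{QQ}\in\bar P\cL'_3$, so $\Phi_{QQ}=o(Q^4)$. On the other hand, by \eqref{eq:dC}, $m$ does not involve $Q$ and $\bar m$ is affine in $Q$. Thus $\Phi_{QQ}=-24Q\bar Q^3$, a contradiction.
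\end{proof}

\begin{proposition}\label{prop:bound}
The functions $f$, $Q$, $\bar Q$ and $fP$ are bounded along every admissible sequence.
\end{proposition}

\begin{proof}
Let $\mu=|f|+|Q|+|\bar Q|$ and assume that $\mu+|fP|\to\infty$. Passing to subsequences, we have four cases.

\emph{Case $\mu=o(P)$.} If $fP$ were bounded, then $\mu P$ would be bounded by \eqref{eq:first}, and $\mu\to0$, against our assumption. So we may assume that $fP\to\infty$, which contradicts Lemma~\ref{lem:large}.

In the other cases $P=O(\mu)$, so $\mu\to\infty$.

\emph{Case $P\asymp\mu$.} By \eqref{eq:first}, $f\asymp Q\asymp\bar Q\asymp\mu$. Hence the elements of $\cA_{-1}$ tend to zero. Since $Z,Y\in\cA_2$, this contradicts Lemma~\ref{lem:flat} for $\cB=\cA$.

\emph{Case $P=o(\mu)$ and $q=o(\mu^2)$.} By admissibility $f\asymp\mu$. Then $m\sim\bar m\sim-4f^3$, both $Q\bar Z$ and $\bar QZ$ are $O(f^3)$, and $W\sim\bar W\sim8f^4$ by \eqref{eq:W}. Multiply \eqref{eq:compat} by $q\bar P$. The first term becomes $mW\sim-32f^7$, the second one becomes $2qQ\bar W\bar P/P=o(f^7)$, and all the others are $o(f^7)$. This is impossible.

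\emph{Case $P=o(\mu)$ and $Q\asymp\bar Q\asymp\mu$.} Lemma~\ref{lem:small} and \eqref{eq:W} give $(4f^2-q)(f^2+q)=o(\mu^4)$. So we may assume that $q\sim4f^2$ or $q\sim-f^2$. In both cases $f\asymp\mu$ and $\Phi\sim16f^6-4q^3\asymp\mu^6$. Let $\cB=\cL[f^{-1},\Phi^{-1}]$, where $\Phi^{-1}$ has degree $-6$. By \eqref{eq:Phi}, $Y,\bar Y\in\cB_2$, so Lemma~\ref{lem:flat} applies. Since the elements of $\cB_{-1}$ tend to zero, we have again a contradiction.
\end{proof}

\section{The angle function depends only on the mean curvature}\label{sec:angle}

In Sections~\ref{sec:angle}--\ref{sec:elim}, $N=\Ek$ and $\delta=\kappa-4\tau^2\neq0$. Let $\xi$ be the unit vertical Killing field, so that $\Ric=(\kappa-2\tau^2)\langle\,,\rangle-\delta\,\xi^\flat\otimes\xi^\flat$. Along a surface we write $\xi=T+\nu E_3$, with $T$ tangent, and we denote by $J$ the rotation of angle $\pi/2$ of $TM$. By \cite{Daniel}, for any tangent vector $U$,
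\begin{equation}\label{eq:daniel}
 \nabla_UT=\nu(AU-\tau JU),\qquad U(\nu)=-\langle AU-\tau JU,T\rangle,\qquad K=\det A+\tau^2+\delta\nu^2 .
\end{equation}
Reversing the orientation of $M$ changes the sign of $\tau$ in these formulas. Put $t=\langle T,E\rangle$, $\sigma=t\bar t=1-\nu^2$ and $F=f+i\tau$. Then $\cC\subset\C[\nu,t,\bar t]$ and
\begin{equation}\label{eq:t}
 V=-\delta\nu t,\quad \rho=2\tau^2+\delta\sigma,\quad \partial t=2\nu Q,\quad \partial\bar t=2\nu F,\quad \partial\nu=-Ft-Q\bar t .
\end{equation}

Consider a biharmonic surface on which $df\wedge d\nu\not\equiv0$. We introduce the following functions and vector fields, which have weight zero and so are defined on $M$:
\[
 a=\frac{\bar Q}{\bar t^{\,2}},\qquad b=\frac{\bar P}{\bar t},\qquad c=Q\bar t^{\,2},\qquad e=P\bar t,\qquad D_1=\frac1{\bar t}\,\db,\qquad D_2=\bar t\,\partial .
\]
Equations \eqref{eq:first}, \eqref{eq:L} and \eqref{eq:t} become
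\begin{gather}
 D_1f=fb,\qquad D_2f=fe,\qquad D_1\nu=-\bar F-a\sigma,\qquad D_2\nu=-F\sigma-c,\label{eq:Df}\\
 cb+2fe=-\delta\nu\sigma,\qquad ae+2fb=-\delta\nu,\label{eq:lin}\\
 D_1c=fe+\delta\nu\sigma+4\nu ac,\qquad D_2a=fb+\delta\nu-4\nu Fa,\label{eq:cod}\\
 D_1e=L+2\nu ae,\qquad D_2b=L-2\nu Fb,\qquad L=2f^2+2ac-be-\rho,\label{eq:lap}\\
 [D_1,D_2]=2\nu FD_1+2\nu aD_2 .\label{eq:bracket}
\end{gather}

\begin{lemma}\label{lem:algebraic}
If $df\wedge d\nu\not\equiv0$, then $a$, $b$, $c$, $e$ are algebraic over $\C(f,\nu)$.
\end{lemma}

\begin{proof}
The algebra $\cA[\nu,t^{\pm1},\bar t^{\pm1}]$ is a finitely generated domain. Hence the values taken at its points by $n$ algebraically independent elements form a dense subset of $\C^n$. The functions $f$ and $\nu$ are algebraically independent, and $t$, which has weight one, is transcendental over the functions of weight zero. By \eqref{eq:lin},
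\[
 c+2f\,\frac eb=\sigma\left(a\,\frac eb+2f\right).
\]
Thus a sequence of points is admissible if $t\to1$, $\nu\to\nu_0\neq\pm1$ and $e/b\asymp1$.

If $e/b$ were transcendental over $\C(f,\nu)$, there would be such a sequence with $f\to\infty$, against Proposition~\ref{prop:bound}. So $e/b$ is algebraic. Choose $(f_0,\nu_0)$, with $f_0\neq0$ and $\nu_0\neq\pm1$, where the coefficients of its monic minimal polynomial are regular and the constant one is non-zero. Then $e/b\asymp1$ whenever $(f,\nu)\to(f_0,\nu_0)$. If $b$ were transcendental, we would find an admissible sequence with $(f,\nu,t)\to(f_0,\nu_0,1)$ and $b\to\infty$. Then $fP\to\infty$, against Proposition~\ref{prop:bound}. Hence $b$ and $e$ are algebraic, and so are $a$ and $c$, by \eqref{eq:lin}.
\end{proof}

\begin{proposition}\label{prop:angle}
On any biharmonic surface in $\Ek$ we have $df\wedge d\nu=0$.
\end{proposition}

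\begin{proof}
Assume the contrary. By Lemma~\ref{lem:algebraic}, we can embed the field $\mathbb K=\C(f,\nu,a,b,c,e)$ into the field of Puiseux series in $1/f$ with coefficients in the algebraic closure of $\C(\nu)$. Derivations extend uniquely to algebraic extensions, so on $\mathbb K$ we have
\begin{equation}\label{eq:Dcoord}
 D_1=bf\,\partial_f-(\bar F+a\sigma)\,\partial_\nu,\qquad D_2=ef\,\partial_f-(F\sigma+c)\,\partial_\nu .
\end{equation}
For a series $g\neq0$, let $g_0(\nu)f^{\deg g}$ be its leading term. In this proof $g=O(g')$ means $\deg g\leq\deg g'$, $g=o(g')$ means $\deg g<\deg g'$, and $g\sim g'$ means that the leading terms agree. The operators $f\partial_f$ and $\partial_\nu$ do not increase the degree. With $\Theta=4f^2-ac$, \eqref{eq:lin} gives
\begin{equation}\label{eq:Theta}
 \Theta b=\delta\nu(a\sigma-2f),\qquad \Theta e=\delta\nu(c-2f\sigma).
\end{equation}

\emph{Step 1: we may assume that $\deg a<1<\deg c$.} Suppose that $\deg a\leq1$ and $\deg c\leq1$. We extend the degree to $\mathbb K[\bar t^{\pm1}]$ by $\deg\bar t=0$. If also $\deg b\leq1$ and $\deg e\leq1$, then $\partial$ and $\db$ increase the degree by at most one, against Lemma~\ref{lem:flat}. Otherwise \eqref{eq:lin} gives $\deg b=\deg e>1$. This is excluded by the computation in Lemma~\ref{lem:large}, read with the present meaning of $O$, $o$ and $\sim$.

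Reversing the orientation of $M$ replaces $(a,b,c,e)$ by $(c/\sigma^2,e/\sigma,a\sigma^2,b\sigma)$. So we may assume that $\deg c>1$. If $\deg a\geq1$, then $\Theta\sim-ac$, and \eqref{eq:Theta} gives $\deg e=-\deg a$ and $\deg b\leq-\deg c$. Hence $L=D_1e-2\nu ae=O(1)$, while the last relation of \eqref{eq:lap} gives $L\sim2ac$. Therefore $\deg a<1$.

Put $k=\deg c>1$ and $j=\deg b$. By \eqref{eq:Theta},
\begin{equation}\label{eq:lead}
 \Theta b\sim-2\delta\nu f,\qquad cb\sim-2fe,\qquad \deg e=k+j-1 .
\end{equation}

\emph{Step 2: $j>-1$.} If $j\leq-1$, then $D_1g=-fg_\nu+o(fg)$ and $D_2g=-cg_\nu+o(cg)$ for any $g$. By \eqref{eq:cod}, $D_1c=o(fc)$, so $c_0$ is constant. By \eqref{eq:lap}, $D_1e-D_2b=2\nu(ae+Fb)=o(cb)$. As $e_0=-c_0b_0/2$, this gives $\frac32c_0\,db_0/d\nu=0$, so $b_0$ is constant. By \eqref{eq:lead}, $ac=4f^2-\Theta$ has degree at least $2$ and a non-constant leading coefficient. Thus $a_0$ is not constant, and $\deg D_2a=\deg(ac)\geq2$. This contradicts the second relation of \eqref{eq:cod}.

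It follows that $ac\sim4f^2$, $\deg a=2-k$ and $ae\sim-2fb$.

\emph{Step 3: $j=0$ and $k>3$.} For $g\neq0$ put $\hat g=fg_\nu/(bg)$. By \eqref{eq:Dcoord} and \eqref{eq:lead},
\begin{equation}\label{eq:hat}
 \frac{D_1g}{bg}=\deg g-(1+o(1))\hat g+o(1),\qquad \frac{D_2g}{eg}=\deg g+(2+o(1))\hat g+o(1).
\end{equation}
Let $w=10f^2/(be)$, and write $\equiv$ for equality up to $o(1)+o(w)$. The series $f/e\sim-a/(2b)$ is $o(w)$ if $j<1$ and $o(1)$ if $j\geq1$. Hence \eqref{eq:cod} and \eqref{eq:lap} give
\[
 \frac{D_1c}{bc}\equiv\frac{D_2a}{ea}\equiv-\frac12,\qquad \frac{D_1e}{be}\equiv\frac{D_2b}{eb}\equiv w-1 .
\]
Comparing with \eqref{eq:hat}, we find
\begin{equation}\label{eq:hats}
 \hat c\equiv k+\frac12,\qquad \hat a\equiv\frac k2-\frac54,\qquad \hat e\equiv k+j-w,\qquad \hat b\equiv\frac{w-1-j}2 .
\end{equation}
We now differentiate \eqref{eq:lin} with respect to $\nu$. From $cb/e=-2f-\delta\nu\sigma/e$ we get $\hat c+\hat b-\hat e=O(1/(be))\equiv0$, that is, $\frac32(w-j)\equiv0$. Thus $w=j+o(1)$, and the four series in \eqref{eq:hats} are $O(1)$. From $ae/b=-2f-\delta\nu/b$ we get
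\[
 \hat a+\hat e-\hat b=(1+o(1))\left(\frac{\delta}{2b^2}-\frac{\delta\nu\hat b}{2fb}\right)=(1+o(1))\frac{\delta}{2b^2}+o(1).
\]
By \eqref{eq:hats} the left side is $\frac34(2k-1)+o(1)$, which has degree zero since $k>1$. Hence $j=0$. Then $w=o(1)$, so $\deg e>2$, $k>3$ and $\deg a<-1$.

\emph{Step 4: the commutator.} By Step 3 and \eqref{eq:Df},
\begin{equation}\label{eq:sizes}
 D_1g=O(g),\quad D_2g=O(eg)\quad\text{for }g=f,a,b,c,e,\qquad D_1\nu=O(f),\quad D_2\nu=O(ef).
\end{equation}
Using \eqref{eq:lap}, and applying $D_1$ to the first relation of \eqref{eq:lin}, we obtain the exact identities $D_2b=-be+R_1$ and $D_1b=\frac12b^2+R_2/c$, where
\begin{align*}
 R_1&=2f^2+2ac-\rho-2\nu Fb,\\
 R_2&=-2f(2f^2+2ac-\rho)-4\nu a(bc+fe)-\tfrac12\delta\nu\sigma b+\delta(1-3\nu^2)(\bar F+a\sigma).
\end{align*}
Expand $R_i$ into monomials in $f,a,b,c,e,\nu$. As series, these have degree at most $i+1$, and those which contain $\nu$ have degree at most $i$. So \eqref{eq:sizes} gives
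\[
 R_2/c=o(1),\qquad D_1R_1=O(f^2)=o(e),\qquad D_2(R_2/c)=O(ef^3/c)=o(e).
\]
Since $D_1e\sim D_2b\sim-be$, it follows that $D_1D_2b\sim\frac12b^2e$ and $D_2D_1b\sim-b^2e$. Thus $[D_1,D_2]b\sim\frac32b^2e$. However, \eqref{eq:bracket} gives $[D_1,D_2]b=O(f)+O(ae)=o(e)$, a contradiction.
\end{proof}

\section{Reduction to a system of ODEs}\label{sec:ODE}

\begin{proposition}\label{prop:reduction}
If $\Ek$ contains a non-CMC biharmonic surface, then $\tau=0$, and on some interval there are real analytic functions $f$, $T_1$, $y$, $h$, with $fT_1h\neq0$, such that
\begin{equation}\label{eq:ODE}
 \dot f=fh,\qquad \dot T_1=2f-yT_1,\qquad \dot y=-y^2-\delta,\qquad (3f-yT_1)h=-\delta T_1,
\end{equation}
and, with $k_1=2f-yT_1$,
\begin{equation}\label{eq:ODEnormal}
 (1-T_1^2)(\dot h+h^2+yh)=k_1T_1h+k_1^2+(y^2-\delta)T_1^2 .
\end{equation}
\end{proposition}

\begin{proof}
If $T\equiv0$, \eqref{eq:daniel} gives $A=\tau J$, so $A=0$. If $\nu\equiv0$, it gives $AT=-\tau JT$, so $\det(A+f\operatorname{Id})=3f^2-\tau^2$. In this case $(A+f\operatorname{Id})\grad f=0$, and $f$ is constant. Hence we can work on a small open set where $f$, $\grad f$, $\nu$ and $T$ do not vanish.

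Choose $E_1=\grad f/|\grad f|$ and $E_2=JE_1$, and write
\[
 T=T_1E_1+T_2E_2,\qquad A=\begin{pmatrix}k_1&\beta\\ \beta&k_2\end{pmatrix},\qquad p=\frac{E_1(f)}f .
\]
Equation \eqref{eq:tangent} reads
\begin{equation}\label{eq:p}
 (k_1+f)p=-\delta\nu T_1,\qquad \beta p=-\delta\nu T_2,
\end{equation}
so $\beta T_1=(k_1+f)T_2$. By Proposition~\ref{prop:angle}, $\nu$ is a function of $f$, so $(\beta+\tau)T_1+k_2T_2=-E_2(\nu)=0$. Therefore
\begin{equation}\label{eq:direction}
 \tau T_1+3fT_2=0 .
\end{equation}
Thus $T_1\neq0$ and, since $T_1^2+T_2^2=1-\nu^2$, both $T_1$ and $T_2$ are functions of $f$. Multiplying $E_1(\nu)=-k_1T_1-(\beta-\tau)T_2$ by $p$ and using \eqref{eq:p}, we get
\[
 f\frac{d\nu}{df}\,p^2=(fT_1+\tau T_2)\,p+\delta\nu(1-\nu^2).
\]
The last term is non-zero, so $p$ takes at most two values on each level curve of $f$. Hence $p$ is locally a function of $f$, and so are $k_1$, $\beta$ and $k_2$.

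In particular $\nabla_{E_1}E_1=0$. Write $\nabla_{E_2}E_1=\nu yE_2$, and denote by a dot the derivative along $E_1/\nu$. The first relation of \eqref{eq:daniel} gives
\[
 k_2=yT_1,\qquad \beta=-\tau-yT_2,\qquad \dot T_1=k_1=2f-yT_1,\qquad \dot T_2=-2\tau-yT_2 .
\]
Then $yE_1(\nu)=-\det A-\tau^2$, and comparing $K=-E_1(\nu y)-\nu^2y^2$ with \eqref{eq:daniel} we obtain $\dot y=-y^2-\delta$. With $h=p/\nu$, \eqref{eq:p} becomes
\begin{equation}\label{eq:h}
 (3f-yT_1)h=-\delta T_1,\qquad (\tau+yT_2)h=\delta T_2 .
\end{equation}
This proves \eqref{eq:ODE}.

Assume that $\tau\neq0$, so that $T_2\neq0$. Differentiating \eqref{eq:direction} we find $3hT_2=4\tau$, and \eqref{eq:h} gives $4\tau(\tau+yT_2)=3\delta T_2^2$. Differentiating this relation, and using it to simplify the left side, we get
\[
 -4\tau\delta T_2-6\delta yT_2^2=-12\tau\delta T_2-6\delta yT_2^2,
\]
which is false. Thus $\tau=0$ and $T_2=\beta=0$. Finally, $\rho=\delta T_1^2$ and
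\[
 \Delta f=E_1(E_1(f))+\nu yE_1(f)=f\left(\nu^2(\dot h+h^2+yh)-k_1T_1h\right),
\]
so \eqref{eq:normal} is \eqref{eq:ODEnormal}.
\end{proof}

For rotational surfaces in $\Sph^2\times\R$, an equivalent system appears in \cite{FMO}.

\section{Proofs of Theorems~\ref{thm:nonexistence} and~\ref{thm:main}}\label{sec:elim}

We fix functions as in Proposition~\ref{prop:reduction} and derive a contradiction.

\subsection{The normalized system}
We put
\[
 X=\frac{yh}\delta,\qquad \eta=\frac{3h^2}\delta,\qquad \zeta=\frac1{T_1^2}-1,
\]
and we write $g'=(3h/\delta)\,\dot g$. We also introduce the polynomials
\begin{gather*}
 n=X\eta+4X^2+X-2,\\
 g_1=(X+1)\eta+4X^2+4X-2,\qquad g_2=-(X+5)\eta+10X^2+4X+4 .
\end{gather*}

\begin{lemma}
The functions $X$, $\eta$, $\zeta$ satisfy the polynomial system
\begin{equation}\label{eq:field}
\left\{
\begin{aligned}
 X'&=(X-1)\left((X+1)\eta+4X^2+2X\right)\\
 \eta'&=2n\eta\\
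 \zeta'&=2(X+2)(1+\zeta)
\end{aligned}\right.
\end{equation}
and the constraint
\begin{equation}\label{eq:constraint}
 \zeta\eta g_1=g_2 .
\end{equation}
Moreover, $X\neq1$, $\eta\neq0$ and $\zeta\neq-1$ everywhere.
\end{lemma}

\begin{proof}
The last relation of \eqref{eq:ODE} is $3fh=\delta T_1(X-1)$. Thus $X\neq1$ and $k_1/T_1=-\delta(X+2)/(3h)$. The other relations give
\[
 \frac{f'}f=\eta,\qquad \frac{T_1'}{T_1}=-(X+2),\qquad X'=\frac{h'}hX-3X^2-\eta .
\]
The logarithmic derivative of $3fh=\delta T_1(X-1)$ is $\eta+h'/h=-(X+2)+X'/(X-1)$. Solving for $h'/h$ and $X'$, we find $h'/h=n$ and \eqref{eq:field}. Since $\dot h=\delta n/3$, multiplying \eqref{eq:ODEnormal} by $3\eta/(\delta T_1^2)$ gives
\[
 \zeta\eta(n+\eta+3X)=-(X+5)\eta+(X+2)^2+9X^2,
\]
which is \eqref{eq:constraint}.
\end{proof}

\subsection{The constraint polynomial}
We differentiate \eqref{eq:constraint} along \eqref{eq:field}, multiply by $g_1$, and eliminate $\zeta$ by means of \eqref{eq:constraint}. The result is
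\begin{equation}\label{eq:Gamma}
 \Gamma(X,\eta):=g_2U_1+g_1U_2=0,
\end{equation}
where $U_1=g_1'+2ng_1$ and $U_2=2(X+2)(\eta g_1+g_2)-g_2'$. The polynomials $U_1$ and $U_2$ have degree at most $2$ in $\eta$, so $\Gamma$ has degree at most $3$ in $\eta$. We need $\Gamma$ only modulo $X^2$. To this order,
\begin{equation}\label{eq:mod}
 X'\equiv-\eta-2X,\qquad \eta'\equiv-4\eta+2X\eta(\eta+1),
\end{equation}
and
\begin{align*}
 g_1&\equiv\eta-2+X(\eta+4),& U_1&\equiv-\eta^2-12\eta+8+X(4\eta^2-18\eta-28),\\
 g_2&\equiv4-5\eta+X(4-\eta),& U_2&\equiv3\eta^2-44\eta+16+X(16\eta^2+22\eta+32).
\end{align*}
Therefore
\begin{equation}\label{eq:Gamma01}
 \Gamma\equiv2\eta(4\eta^2+3\eta+8)+8X(9\eta^2-20\eta-10)\pmod{X^2}.
\end{equation}

\subsection{Elimination}

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
A non-CMC biharmonic surface gives a solution of \eqref{eq:field}--\eqref{eq:constraint} as above.

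\emph{Case $X$ constant.} Then $(X+1)\eta+4X^2+2X=0$. Hence $X\neq-1$ and $\eta$ is constant, so $n=0$. Subtracting these two relations we get $\eta=-(X+2)$. Also $g_1=2(X-1)\neq0$, so $\zeta$ is constant by \eqref{eq:constraint}. The last equation of \eqref{eq:field} gives $X=-2$. Thus $\eta=0$, a contradiction.

\emph{Case $X$ not constant.} By \eqref{eq:Gamma}, $\eta$ is an algebraic function of $X$, and it satisfies $X'\,d\eta/dX=\eta'$, where $X'$ and $\eta'$ stand for the polynomials in \eqref{eq:field}. Since $\Gamma(0,\eta)$ has three simple roots, all the roots of $\Gamma$ are power series in $X$. So there is a series $\eta=\eta_0+\eta_1X+\cdots\in\C[[X]]$ which satisfies both $\Gamma=0$ and this differential equation. By \eqref{eq:Gamma01},
\[
 \eta_0(4\eta_0^2+3\eta_0+8)=0,\qquad (24\eta_0^2+12\eta_0+16)\,\eta_1+8(9\eta_0^2-20\eta_0-10)=0 .
\]
If $\eta_0=0$, then $\eta_1=5$. But, by \eqref{eq:mod}, the terms of order one of the differential equation give $(\eta_1+2)\eta_1=4\eta_1$, which is false. If $\eta_0\neq0$, the constant terms of the differential equation give $\eta_1=4$. Then
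\[
 4\eta_0^2+3\eta_0+8=0\qquad\text{and}\qquad 21\eta_0^2-14\eta_0-2=0 .
\]
The first equation has no real root and the second one has only real roots, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:nonexistence}, a proper biharmonic surface has constant mean curvature $f\neq0$. This is the case treated in \cite{OW}, and we recall the argument. Equation \eqref{eq:tangent} gives $\nu T=0$. As $T\equiv0$ would imply $A=0$, we have $\nu\equiv0$. So the surface is part of a Hopf cylinder over a curve of geodesic curvature $2|f|$. For such a cylinder \eqref{eq:tangent} holds, $|A|^2=4f^2+2\tau^2$ and $\rho=\kappa-2\tau^2$. Hence \eqref{eq:normal} is equivalent to $4f^2=\kappa-4\tau^2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:chen}}\label{sec:chen}

Let $N$ be as in Theorem~\ref{thm:chen}. If $f$ is a non-zero constant, \eqref{eq:normal} gives $2f^2\leq|A|^2=\rho\leq\Lambda$. So we consider a non-CMC biharmonic surface.

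The germs of oriented and co-oriented embedded analytic surfaces of $N$, with the sheaf topology, form a Hausdorff analytic surface immersed in $N$. We replace $M$ by the connected component which contains its germs. By analyticity, this maximal continuation is still biharmonic and non-CMC. Any sequence of frames with $fPQ\neq0$ is admissible, and these frames are dense. By Proposition~\ref{prop:bound},
\begin{equation}\label{eq:bounded}
 f,\quad Q\quad\text{and}\quad fP\quad\text{are bounded on }\cF.
\end{equation}
For $\varepsilon>0$, let $M_\varepsilon=\{f\geq\varepsilon,\ |P|\geq\varepsilon\}\subset M$.

\begin{lemma}\label{lem:derivatives}
Each covariant derivative of $f$ and of $A$ is bounded on $M_\varepsilon$.
\end{lemma}

\begin{proof}
Put $Z_k=\partial^{k-1}P$, $\cA^1=\cC[f^{\pm1},P^{\pm1},\bar P^{\pm1}]$ and, for $k\geq2$,
\[
 \cA^k=\cA^{k-1}[Z_k,\bar Z_k],\qquad \mathcal M^k=\cA^{k-1}+\cA^{k-1}Z_k+\cA^{k-1}\bar Z_k .
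\]
By \eqref{eq:first} and \eqref{eq:L}, $Q$, $K$ and $\db Z_1=L$ belong to $\cA^1$. Since $\db Z_{k+1}=\partial\db Z_k+2kKZ_k$, induction shows that $\partial$ and $\db$ map $\cA^k$ into $\mathcal M^{k+1}$ and that $\db Z_{k+1}\in\mathcal M^{k+1}$.

We claim that $|Z_k|^2\in\mathcal M^k$ for $k\geq2$. By \eqref{eq:Y}, $Y\in-2fZ/\bar P+\cA^1$, so \eqref{eq:compat} gives the claim for $k=2$. If it holds for $k$, we apply $\db\partial$ to it. The term $|Z_{k+1}|^2$ appears with coefficient one, and all the other terms belong to $\mathcal M^{k+1}$. This proves the claim.

By \eqref{eq:bounded}, the elements of $\cA^1$ are bounded over $M_\varepsilon$. If those of $\cA^{k-1}$ are bounded, the claim gives $|Z_k|^2\leq C(1+|Z_k|)$, so those of $\cA^k$ are bounded too.
\end{proof}

\begin{lemma}\label{lem:continuation}
Let $\gamma\colon[0,l)\to M_\varepsilon$, $l<\infty$, be a unit speed geodesic which has no limit in $M$. Then $Q\to0$ and $Y\to0$ along $\gamma$.
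\end{lemma}

\begin{proof}
We use the parallel frame along $\gamma$ with $E_1=\gamma'$. By Lemma~\ref{lem:derivatives} and the completeness of $N$, the frame $\{E_1,E_2,E_3\}$ and the functions $f,P,Q,Z,Y$ have limits as $s\to l$.

Suppose that $\lim Q\neq0$. Consider the map $\iota=(E_1,E_2,E_3,f,P)$, with values in the product of the frame bundle of $N$ with $\R\times\C$. By \eqref{eq:first}--\eqref{eq:Z}, $Q$, $L$ and $Z$ are analytic functions of $\iota$ near its limit value. Hence so are $X_1\iota$ and $X_2\iota$.

Suppose next that $\lim Q=0$ and $\lim Y\neq0$. We add $Z$ to the components of $\iota$. After eliminating $Y$ and $\bar Y$ by \eqref{eq:Y}, relation \eqref{eq:compat} becomes an analytic relation $\Psi(\iota)=0$, polynomial in $Z,\bar Z$, with
\[
 \Psi_{\bar Z}=Y-4fQ^2/P-PQ\neq0
\]
near the limit value. Since $\db Z=\partial L+2KP$ is an analytic function of $\iota$, the relation $\db(\Psi(\iota))=0$ shows that $\db\bar Z$ is one as well. Again $X_1\iota$ and $X_2\iota$ are analytic functions of $\iota$.

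In both cases, let $X_3$ be the generator of the rotations of $\cF$. Near the limit value of $\iota$ there are analytic vector fields $\tilde X_1,\tilde X_2,\tilde X_3$ which are $\iota$-related to $X_1,X_2,X_3$. They are linearly independent, and their projections to $N$ are $E_1$, $E_2$, $0$. For $s_0$ close to $l$, the lift of $\gamma$ is an integral curve $\tilde\gamma$ of $\tilde X_1$ defined on $[s_0,l]$. Take a small three-dimensional piece of $\iota(\cF)$ through $\tilde\gamma(s_0)$ and move it by the flow of $\tilde X_1$. Its image is tangent to $\tilde X_1,\tilde X_2,\tilde X_3$ for small times, hence, by analyticity, for all times up to $l-s_0$. The projection of each image to $N$ has constant rank two. We obtain a continuous path of germs of analytic surfaces, defined on $[s_0,l]$, which coincides with $\gamma$ for $s<l$. By the maximality of $M$, $\gamma$ has a limit in $M$, a contradiction.
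\end{proof}

\begin{lemma}\label{lem:geodesics}
For any $\varepsilon>0$ there is $l_0>0$ with the following property. At each $p\in M_{2\varepsilon}$ there is an orthonormal basis $\{v_1,v_2\}$ such that the four geodesics with initial vectors $\pm v_1,\pm v_2$ are defined on $[0,l_0]$ and lie in $M_\varepsilon$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:derivatives}, if $l_0$ is small, the geodesics from $p$ of length at most $l_0$ stay in $M_\varepsilon$. Assume that the one with initial vector $E_1$ ceases to exist at time $l\leq l_0$. By Lemmas~\ref{lem:derivatives} and~\ref{lem:continuation}, $Q$ and $Y$ are $O(l)$ along it, with constants independent of $p$. By \eqref{eq:first},
\[
 2\frac{dQ}{ds}=Y+\db Q=Y-Q\bar P-fP=-(fP)(p)+O(l).
\]
Since $Q\to0$, we get $2Q(p)=l\left((fP)(p)+O(l)\right)$. So, if $l_0$ is small, $Q/P$ is non-zero at $p$ and its argument lies in $(-\pi/8,\pi/8)$. As $Q/P$ has weight one, this confines $E_1$ to an arc of length $\pi/4$ of the unit circle. We choose $v_1$ at an angle $\pi/4$ from the midpoint of this arc.
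\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chen}]
Assume that the estimate fails. Changing the sign of $E_3$ if necessary, $f_*=\sup f$ is positive and $2f_*^2>\Lambda$. It is finite by \eqref{eq:bounded}. For $0<\lambda<1$ consider, on the set where $f>0$ and $P\neq0$, the function
\[
 G=\log f+\lambda\log|P|=(1-\lambda)\log f+\lambda\log|fP| .
\]
By \eqref{eq:bounded}, $G$ is bounded above, and a maximizing sequence lies in some $M_{2\varepsilon}$. The third derivatives of $G$ are bounded on $M_\varepsilon$. Taylor's formula along the geodesics of Lemma~\ref{lem:geodesics} then shows that $\grad G\to0$ and $\limsup\Delta G\leq0$ along the sequence. Hence there is a point $p_\lambda$ at which
\begin{equation}\label{eq:max}
 G\geq\sup G-\lambda,\qquad |\partial G|\leq\lambda|P|,\qquad \Delta G\leq\lambda .
\end{equation}

From now on everything is evaluated at $p_\lambda$, and $\lambda\to0$. Since $fP$ is bounded, the first inequality gives $f\to f_*$. Put $\Xi=\bar PZ/P+L$, so that $\partial x=P\,\Xi$. Then $\partial G=P\left(1+\lambda\Xi/(2x)\right)$, and the second inequality gives
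\begin{equation}\label{eq:Xi}
 \lambda\Xi=-2x(1+o(1)).
\end{equation}
By Lemma~\ref{lem:derivatives}, $\Xi$ is bounded on each $M_\varepsilon$, so \eqref{eq:Xi} forces $x\to0$. By \eqref{eq:L}, $\liminf L\geq2f_*^2-\Lambda>0$.

By \eqref{eq:comm},
\[
 \Delta\log|P|=\operatorname{Re}\left(\frac{\partial L}P-\frac{LZ}{P^2}\right)+K .
\]
Using \eqref{eq:dL} and $Z/P^2=(\Xi-L)/x$, we obtain
\begin{equation}\label{eq:DeltaG}
 \Delta G=L-\left(1+\frac Lx\right)\lambda\operatorname{Re}\Xi+\frac\lambda x\left(L^2+2\operatorname{Re}W+O(P)\right).
\end{equation}
By \eqref{eq:Xi}, the contribution of $\Xi$ is positive for small $\lambda$. By \eqref{eq:L} and \eqref{eq:W}, $L$ and $W$ are bounded. Passing to a sequence $\lambda\to0$, we have two cases.

If $\lambda/x\to0$, the last term of \eqref{eq:DeltaG} tends to zero.

If $\lambda/x$ is bounded away from zero, then $\Xi$ is bounded, hence so are $Z$ and, by \eqref{eq:Y}, $\bar PY$. We may assume that either $Q\to0$ or $|Q|$ is bounded away from zero. Then $W=\bar Q\bar PY\to0$, directly in the first situation and by Lemma~\ref{lem:small} in the second one. So the last term of \eqref{eq:DeltaG} is eventually positive.

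In both cases $\liminf\Delta G\geq2f_*^2-\Lambda>0$, which contradicts \eqref{eq:max}.
\end{proof}

\end{document}
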